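\documentclass[reqno]{amsart}
\usepackage{amsfonts, amssymb, amsmath}

\title[Derivations and Differentiable Structures]{Derivations and Measurable Differentiable Structures: A Direct Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bd}{\mathbf{d}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\e}{\epsilon}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\wsto}{\stackrel{*}{\rightharpoonup}}

\begin{document}

\begin{abstract}
We give a short proof of Gong's theorem that a doubling metric measure space has a measurable differentiable structure exactly when it carries Weaver derivations that are comparable to the pointwise Lipschitz constant. Weak continuity of the differential follows from summing one alternating series, and the dimension bound from taking one trace. No curves, Alberti representations, Sobolev spaces, blow-ups or embeddings are used.
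\end{abstract}

\maketitle

\section{Introduction}

By Rademacher's theorem, a Lipschitz function on $\R^n$ has a linear approximation at almost every point. Cheeger \cite{Cheeger} found that this persists on metric spaces with a doubling measure and a Poincar\'e inequality, once finitely many Lipschitz functions are allowed to serve as coordinates. Keith \cite{Keith} later weakened the hypotheses. Weaver \cite{Weaver} took a dual approach, based on vector fields instead of coordinates. Gong \cite[Thm 1.6]{Gong} stated a precise equivalence between the two approaches, and the purpose of this note is to prove it by elementary means.

\subsection{Differentiability on Metric Spaces}

Throughout, $(X,d)$ is a metric space and $\mu$ is a (completed) Borel measure on $X$ that is {\em $\kappa$-doubling}:
$$
0<\mu(B(x,2r))\leq\kappa\,\mu(B(x,r))<\infty \qquad (x\in X,\ r>0).
$$
We write $L(f)$ for the Lipschitz constant of $f$ and $\Lip(X)$ for the space of real Lipschitz functions. The bounded ones form a Banach space $\Lip_b(X)$ with norm $\|f\|_{\Lip}:=\max\{L(f),\|f\|_\infty\}$. For any $f:X\to\R$, put
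$$
\Lip[f](x):=\limsup_{y\to x}\frac{|f(y)-f(x)|}{d(x,y)},
$$
with the value $0$ at isolated points.

\begin{defn}\label{defn_chart}
Let $\xi:X\to\R^n$ be Lipschitz, where $n\geq0$. A vector $b\in\R^n$ is a {\em differential} of $f:X\to\R$ at $x$ if $\Lip[f-b\cdot\xi](x)=0$.

(1) For a measurable set $Y$ of positive measure, $(Y,\xi)$ is a {\em chart} of dimension $n$ if each $f\in\Lip(X)$ admits a measurable map $Df:Y\to\R^n$, unique up to null sets, such that $Df(x)$ is a differential of $f$ at a.e.\ $x\in Y$. The chart is {\em bounded} if $Df\in L^\infty(Y;\R^n)$ for every such $f$.

(2) A {\em measurable differentiable structure} is a countable family of charts, of uniformly bounded dimension, that covers almost all of $X$. It is {\em non-degenerate} if some chart has positive dimension.
\end{defn}

\subsection{The Main Result}

Write $f_k\wsto f$ if $(f_k)$ is bounded in $\Lip_b(X)$ and converges pointwise to $f$.

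\begin{defn}
A {\em derivation on} a measurable set $Y$ is a bounded linear map $\delta:\Lip_b(X)\to L^\infty(Y)$ that satisfies $\delta(fg)=f\,\delta g+g\,\delta f$ and is {\em weakly continuous}: if $f_k\wsto f$, then $\delta f_k\to\delta f$ weak-$*$ in $L^\infty(Y)$.

A tuple $\bd=(\delta_1,\dots,\delta_n)$ of derivations on $Y$ is {\em linearly independent} if $\lambda=0$ is the only $\lambda\in L^\infty(Y;\R^n)$ with $\sum_i\lambda_i\delta_i=0$. It satisfies a {\em Lip-derivation inequality} if there is $K\geq1$ such that, for every $f\in\Lip_b(X)$,
\begin{equation}\label{eq_lipderiv}
K^{-1}|\bd f(x)|\;\leq\;\Lip[f](x)\;\leq\;K\,|\bd f(x)| \quad\text{for a.e.\ }x\in Y.
\end{equation}
\end{defn}

The inequality then extends to all of $\Lip(X)$; see \S\ref{sect_locality}.

\begin{thm}\label{thm_main}
Let $\mu$ be $\kappa$-doubling on $(X,d)$, and let $\{X_m\}_{m=1}^\infty$ be measurable sets of positive measure that cover almost all of $X$. The following are equivalent:
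\begin{enumerate}
\item there are maps $\xi^m$ such that $\{(X_m,\xi^m)\}_{m=1}^\infty$ is a non-degenerate measurable differentiable structure;
\item each $X_m$ carries a linearly independent tuple of derivations that satisfies a Lip-derivation inequality, and not all of these tuples are empty.
\end{enumerate}
In both directions, the number of derivations on $X_m$ equals the chart dimension. It is at most a constant $N=N(\kappa)$, and in {\rm(2)} one can achieve $K=2\sqrt N$ for all $m$. Up to a null set, each chart splits into countably many bounded charts.
\end{thm}

\begin{rmk}\label{rmk_bounded}
Definition \ref{defn_chart} asks for measurable differentials, as Gong does when restating the theorem in \cite[Defn 2.2, Thm 3.4]{Gong_liplip}. In \cite{Gong}, charts are bounded by definition. With that convention, Theorem \ref{thm_main} gives $(1)\Rightarrow(2)$ as stated, and $(2)\Rightarrow(1)$ after a countable subdivision of the sets $X_m$. The proof in \cite{Gong} also subdivides, and Proposition \ref{prop_example} shows that this cannot be avoided.
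\end{rmk}

\subsection{Connections to Earlier Proofs}

The theorem has two difficult points: the weak continuity of $f\mapsto Df$, and a bound on the number of derivations that does not depend on the constants $K$.

\subsubsection{Weak continuity}
The argument in \cite[\S5]{Gong} rests on the reflexivity of Haj{\l}asz--Sobolev spaces. There, reflexivity is deduced from a continuous inclusion into a reflexive space, which does not by itself suffice; see also the discussion of Sobolev methods in \cite{Schioppa1}. Schioppa \cite[\S4]{Schioppa2} obtained weak continuity from Bate's theorem \cite[Thm 6.6]{Bate} that $\mu$ has many independent Alberti representations, i.e.\ decompositions along curve fragments. That route requires a criterion for such representations to exist, an approximation theorem on the sets where they do not, a construction of non-differentiable functions, and a passage from representations to derivations. Bate, Eriksson-Bique and Soultanis \cite[Thms 1.6, 1.7]{BES} give a later treatment, also by curve fragments, using modulus and upper gradients.

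Of the four steps above we need only the third, and in a simple form. If weak continuity fails, Mazur's lemma yields functions $f_k\to0$ with $Df_k\to w\neq0$. For a sparse subsequence, the sum $\sum_j(-1)^jf_{k_j}$ is Lipschitz on a set of positive measure. Its slope there keeps jumping by about $w$ as the scale decreases, so it is not differentiable. The idea of adding functions at separated scales is well known \cite{BS}, \cite[\S4]{Bate}, \cite{AM}, and that of detecting differentials on annuli comes from \cite{BS}; see \cite{Bate_WALA} for a recent account. Our observation is that the failure of weak continuity already supplies the summands.

\subsubsection{Rank bounds}
Gong approaches the rank through Assouad's embedding and pushforwards of derivations. Schioppa \cite{Schioppa2} bounds it sharply, by the Assouad dimension, using Alberti representations and blow-ups. Both treat arbitrary derivations. We prove only the non-sharp bound that Theorem \ref{thm_main} needs, by smoothing the coordinates with a partition of unity and taking the trace of the differential. The smoothing is standard, but we have not seen the trace used for this purpose.

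The remaining ingredients are adapted from earlier work. Differentials are obtained by inverting a Jacobi matrix, as in \cite{Gong} and \cite{Schioppa1}; we add a random choice of coordinates so that $X_m$ stays in one piece. The norms in \S\ref{sect_norms} and the comparison with inner product norms go back to \cite{Cheeger}, and appear also in \cite[\S5]{Gong}.

\vspace{.05in}
{\bf Plan of the Paper}. Section \ref{sect_prelim} collects standard facts. Sections \ref{sect_suff} and \ref{sect_nec} prove the two directions of Theorem \ref{thm_main}. Section \ref{sect_example} is not part of the proof; it contains the example announced in Remark \ref{rmk_bounded}.

\section{Preliminaries}\label{sect_prelim}

\subsection{Lipschitz functions and doubling measures}

Doubling implies that an $r$-separated subset of a ball of radius $R$ has at most $C(\kappa,R/r)$ points. So balls are totally bounded and $X$ is separable. Besides the theorems of Egorov and Fubini, we use the following classical results.
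\begin{itemize}
\item (Lebesgue; see \cite[Ch.\ 1]{Heinonen}) Almost every point of a measurable set is a density point of it.
\item (McShane \cite{McShane}) A real $L$-Lipschitz function on a subset of $X$ has an $L$-Lipschitz extension to $X$. By truncation, its supremum norm can be kept.
\item (Mazur) If $v_k\to v$ weakly in $L^2$, there are finite convex combinations of $v_k,v_{k+1},\dots$ that converge to $v$ in norm as $k\to\infty$.
\item (John \cite{John}) For any norm $p$ on $\R^n$ there is a matrix $T$ such that $|Ta|\leq p(a)\leq\sqrt n\,|Ta|$ for all $a$.
\item (Kuratowski--Ryll-Nardzewski \cite{KRN}) If $V_x\subset\R^n$ are non-empty closed sets and $\{x:V_x\cap E\neq\emptyset\}$ is measurable for each compact $E$, then there is a measurable map $v$ with $v(x)\in V_x$.
\end{itemize}

\begin{lemma}\label{lemma_density}
If $A\subset X$ is measurable, then $\Lip[\dist(\cdot,A)]=0$ a.e.\ on $A$.
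\end{lemma}

\begin{proof}
Let $0<\e<1$ and $r=d(x,y)>0$. If $\dist(y,A)\geq\e r$, then $B(y,\e r)$ lies in $B(x,2r)\setminus A$ and has measure at least $c(\e,\kappa)\,\mu(B(x,2r))$. If $x$ is a density point of $A$, this is impossible for small $r$.
\end{proof}

\subsection{Norms on charts}\label{sect_norms}

\begin{lemma}\label{lemma_select}
Let $p_x$, for $x\in Y$, be seminorms on $\R^n$ such that $x\mapsto p_x(a)$ is measurable for each $a$. There is a bounded measurable $v:Y\to\R^n$ such that $p_x(v(x))=0$ for all $x$, and $v(x)\neq0$ whenever $p_x$ is not a norm.
\end{lemma}

\begin{proof}
Put $V_x=\{a:|a|=1,\ p_x(a)=0\}$. It meets a compact subset $E$ of the unit sphere exactly when $\inf_Ep_x=0$, which is a measurable condition on $x$. Select $v(x)\in V_x$ where $V_x\neq\emptyset$, and put $v=0$ elsewhere.
\end{proof}

For a chart $(Y,\xi)$, a vector $a\in\R^n$ and radii $0\leq s<r$, define
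$$
|a|_x:=\Lip[a\cdot\xi](x),\qquad
|a|_x^{s,r}:=\sup_{s<d(x,y)<r}\frac{|a\cdot(\xi(y)-\xi(x))|}{d(x,y)},
$$
with $\sup\emptyset=0$. These are seminorms in $a$, bounded by $L(\xi)|a|$. They are Borel in $x$, since the second is lower semicontinuous and $|a|_x=\lim_{r\to0}|a|_x^{0,r}$. An inequality between seminorms can be tested on $\Q^n$, so it defines a measurable set of points $x$.

\begin{lemma}\label{lemma_norm}
Let $(Y,\xi)$ be a chart. For a.e.\ $x\in Y$, the seminorm $|\cdot|_x$ is a norm. At such a point differentials are unique, and
\begin{align}
|\cdot|_x^{0,r}&\leq2\,|\cdot|_x &&\text{for all small }r>0,\label{eq_upper}\\
|\cdot|_x&\leq2\,|\cdot|_x^{s,r} &&\text{for each $r>0$ and all small }s>0.\label{eq_lower}
\end{align}
Moreover, each $f\in\Lip(X)$ satisfies
\begin{equation}\label{eq_normD}
|Df(x)|_x=\Lip[f](x)\quad\text{for a.e.\ }x\in Y,
\end{equation}
and up to a null set $Y$ splits into countably many bounded charts.
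\end{lemma}

\begin{proof}
The field $v$ given by Lemma \ref{lemma_select} for $p_x=|\cdot|_x$ is a differential of the zero function. Hence $v=0$ a.e., and $|\cdot|_x$ is a.e.\ a norm. Two differentials $b,b'$ of a function at $x$ satisfy $|b-b'|_x=0$, which gives uniqueness.

We have $|a|_x^{0,r}\downarrow|a|_x$ as $r\downarrow0$, and $|a|_x^{s,r}\uparrow|a|_x^{0,r}\geq|a|_x$ as $s\downarrow0$. These functions of $a$ are all $L(\xi)$-Lipschitz, so both limits are uniform on the unit sphere, where $|\cdot|_x$ has a positive minimum. This proves \eqref{eq_upper} and \eqref{eq_lower}.

Equation \eqref{eq_normD} holds because $f\mapsto\Lip[f](x)$ is a seminorm. Finally, split $Y$ according to the least $k\in\N$ with $|\cdot|\leq k|\cdot|_x$. On the $k$th piece, $|Df|\leq kL(f)$.
\end{proof}

\subsection{Derivations and Locality}\label{sect_locality}

We reconcile two conventions with those of \cite{Gong}. Let $\bd$ satisfy \eqref{eq_lipderiv}. Then $\bd f=\bd g$ a.e.\ on any open set where $f=g$. So $\bd f$ is defined for unbounded $f\in\Lip(X)$ by truncation, and \eqref{eq_lipderiv} still holds.

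One may also let derivations on $Y$ act on $\Lip_b(Y)$ instead of $\Lip_b(X)$. Such derivations give ours by composing with restriction to $Y$. Conversely, by \eqref{eq_lipderiv} and Lemma \ref{lemma_density}, $\bd f$ depends only on $f|_Y$, so $\bd$ acts on $\Lip_b(Y)$ through McShane extensions. This action is weakly continuous: if $f_k\wsto f$ on $Y$, then by Arzel\`a--Ascoli every subsequence of the extensions subconverges pointwise to an extension of $f$. Both passages preserve linear independence.

\section{The Sufficiency of Lip-Derivation Inequalities}\label{sect_suff}

In this section $\mu(Y)>0$, and $\bd$ is a linearly independent tuple of $n\geq1$ derivations on $Y$ that satisfies \eqref{eq_lipderiv}. For $\xi=(\xi_1,\dots,\xi_n)$, let $\bd\xi$ be the matrix with columns $\bd\xi_j$.

\subsection{Derivations induce charts}

\begin{lemma}\label{lemma_chart}
There is $\xi\in[\Lip_b(X)]^n$ such that $\bd\xi$ is invertible a.e.\ on $Y$. The pair $(Y,\xi)$ is a chart, with $Df=(\bd\xi)^{-1}\bd f$.
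\end{lemma}

\begin{proof}
Under pointwise convergence, the unit ball of $\Lip_b(X)$ is separable and metrisable, since restriction to a countable dense set embeds it in $[-1,1]^\N$. Let $(g_k)$ be dense in it. Apply Lemma \ref{lemma_select} to $p_x(a)=\sup_k|a\cdot\bd g_k(x)|$. The derivation $v\cdot\bd$ vanishes on every $g_k$, so it is zero by weak continuity. Independence gives $v=0$ a.e. Thus the vectors $\bd g_k(x)$ span $\R^n$ for a.e.\ $x\in Y$.

Let $t_{jk}$ be independent random variables, uniform on $[0,1]$, and put
$$
\xi_j:=\sum_k2^{-k}t_{jk}\,g_k,\qquad\text{so that}\qquad
\bd\xi_j(x)=\sum_k2^{-k}t_{jk}\,\bd g_k(x).
$$
Fix $x$ as above and a proper subspace $V\subset\R^n$, and pick $k$ with $\bd g_k(x)\notin V$. Given the other variables, at most one value of $t_{jk}$ puts $\bd\xi_j(x)$ in $V$, so this event has probability zero. Conditioning on the first $j-1$ columns and taking $V$ to be their span, we see that $\bd\xi(x)$ is almost surely invertible. By Fubini's theorem, some choice of $(t_{jk})$ makes it invertible for a.e.\ $x$.

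Now let $f\in\Lip(X)$. For a.e.\ $x\in Y$, inequality \eqref{eq_lipderiv} gives
$$
K^{-1}|\bd f(x)-\bd\xi(x)a|\;\leq\;\Lip[f-a\cdot\xi](x)\;\leq\;K\,|\bd f(x)-\bd\xi(x)a|
$$
for all $a\in\Q^n$, and then for all $a\in\R^n$ by continuity. So the middle term vanishes exactly when $a=\bd\xi(x)^{-1}\bd f(x)$.
\end{proof}

\subsection{Rank bounds from a trace}

\begin{lemma}\label{lemma_rank}
We have $n\leq N$, where $N$ depends only on $\kappa$.
\end{lemma}

\begin{proof}
Take $\xi$ from Lemma \ref{lemma_chart}. Choose $r_0>0$ and $A\subset Y$, with $0<\mu(A)<\infty$, such that $(\bd\xi)^{-1}$ is bounded on $A$ and \eqref{eq_upper} holds for all $x\in A$ and $r\leq3r_0$.

For $r\leq r_0$, let $\{x_i\}$ be a maximal $r$-separated set in $X$. The functions $\psi_i=\max\{2-d(\cdot,x_i)/r,\,0\}$ have sum at least $1$; put $\varphi_i=\psi_i/\sum_l\psi_l$. By doubling, there is $C=C(\kappa)$ such that each set $I(x)=\{i:d(x,x_i)<3r\}$ has at most $C$ elements and $L(\varphi_i)\leq C/r$. Define
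$$
\xi^r:=\sum_i\varphi_i\,\xi(x_i).
$$
Then $|\xi^r-\xi|\leq2rL(\xi)$. Since $\sum_i\varphi_i=1$, for $d(x,y)<r$ we have
\begin{equation}\label{eq_incr}
\xi^r(y)-\xi^r(x)=\sum_{i\in I(x)}\big(\varphi_i(y)-\varphi_i(x)\big)\big(\xi(x_i)-\xi(x)\big).
\end{equation}
So the difference quotients of $\xi^r$ are at most $3C^2L(\xi)$ when $d(x,y)<r$, and at most $5L(\xi)$ otherwise. Hence $\xi^r_j\wsto\xi_j$ as $r\to0$.

Let $D\xi^r=(\bd\xi)^{-1}\bd\xi^r$ be the matrix with columns $D\xi_j^r$. By \eqref{eq_incr} and the uniqueness of differentials, for a.e.\ $x\in A$,
$$
\operatorname{tr}D\xi^r(x)=\sum_{i\in I(x)}D\varphi_i(x)\cdot\big(\xi(x_i)-\xi(x)\big).
$$
By \eqref{eq_upper} and \eqref{eq_normD}, each term is at most
$$
3r\,|D\varphi_i(x)|_x^{0,3r}\;\leq\;6r\Lip[\varphi_i](x)\;\leq\;6C.
$$
The entries of $\chi_A(\bd\xi)^{-1}$ are integrable, so the weak continuity of $\bd$ yields
\[
n\,\mu(A)=\int_A\operatorname{tr}\big((\bd\xi)^{-1}\bd\xi\big)\,d\mu
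=\lim_{r\to0}\int_A\operatorname{tr}D\xi^r\,d\mu\;\leq\;6C^2\mu(A).\qedhere
\]
\end{proof}

\begin{proof}[Proof of $(2)\Rightarrow(1)$ for Theorem \ref{thm_main}]
If the tuple on $X_m$ is empty, then \eqref{eq_lipderiv} says that $X_m$ is a chart of dimension $0$. If it has length $n\geq1$, then $X_m$ is a chart of dimension $n\leq N(\kappa)$ by Lemmas \ref{lemma_chart} and \ref{lemma_rank}. The splitting into bounded charts is part of Lemma \ref{lemma_norm}.
\end{proof}

\section{The Necessity of Lip-Derivation Inequalities}\label{sect_nec}

The following closability property is the main step.

\begin{lemma}\label{lemma_closable}
Let $(Y,\xi)$ be a chart and let $A\subset Y$ be measurable. Suppose that $L(f_k)\leq1$, that $f_k\to0$ uniformly on $X$, and that $Df_k\to w$ a.e.\ on $A$. Then $w=0$ a.e.\ on $A$.
\end{lemma}

\begin{proof}
Suppose not. By Egorov's theorem we may shrink $A$ and pass to a subsequence so that $0<\mu(A)<\infty$ and, for some $M$,
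\begin{equation}\label{eq_egorov}
0<|w|\leq M\quad\text{and}\quad|Df_k-w|\leq2^{-k}\quad\text{on }A.
\end{equation}
We may also assume that at every $x\in A$, the seminorm $|\cdot|_x$ is a norm and $Df_k(x)$ is the differential of $f_k$ for all $k$.

\vspace{.05in}
{\em Step 1: An alternating series}. We choose indices $k_1<k_2<\cdots$ and radii $1=s_0>r_1>s_1>r_2>\cdots$ inductively. At stage $j$, take $k_j$ so large that $\|f_{k_j}\|_\infty\leq2^{-j}s_{j-1}$, and put
$$
F_j:=\sum_{i=1}^j(-1)^if_{k_i},\qquad DF_j=\sum_{i=1}^j(-1)^iDf_{k_i}.
$$
As the signs alternate, \eqref{eq_egorov} gives $|DF_j|\leq M+1$ on $A$. Next take $r_j<s_{j-1}/2$, and then $s_j\in(0,r_j)$, so small that
\begin{gather}
\big|F_j(y)-F_j(x)-DF_j(x)\cdot(\xi(y)-\xi(x))\big|\leq2^{-j}d(x,y)
\quad\text{for all }y\in B(x,r_j),\label{eq_taylor}\\
|\cdot|_x\leq2\,|\cdot|_x^{s_j,r_j}\label{eq_annulus}
\end{gather}
hold for all $x\in A$ outside a set of measure at most $2^{-j-1}\mu(A)$. This is possible because at each $x\in A$, condition \eqref{eq_taylor} holds for all small $r_j$, and by \eqref{eq_lower}, condition \eqref{eq_annulus} holds for all small $s_j$. (The first condition is measurable in $x$, since it can be tested on a countable dense set of points $y$.)

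Let $A'\subset A$ be the set where \eqref{eq_taylor} and \eqref{eq_annulus} hold for every $j$, so $\mu(A')\geq\mu(A)/2$. The functions $F_j$ converge uniformly on $X$ to some $F$, with
\begin{equation}\label{eq_tail}
\|F-F_j\|_\infty\leq\sum_{i>j}2^{-i}s_{i-1}\leq2^{-j}s_j.
\end{equation}

{\em Step 2: The sum is differentiable a.e.\ on $A'$}. Put $F_0=0$ and $r_0=\infty$. Given $x\in A'$ and $y\in X\setminus\{x\}$, take $j\geq0$ with $r_{j+1}\leq d(x,y)<r_j$, and write
$$
F=F_j\pm f_{k_{j+1}}+(F-F_{j+1}).
$$
Between $x$ and $y$, the first term changes by at most $((M+1)L(\xi)+1)\,d(x,y)$, by \eqref{eq_taylor}. The second changes by at most $d(x,y)$. By \eqref{eq_tail}, the third changes by at most $s_{j+1}\leq d(x,y)$. So with $C=(M+1)L(\xi)+3$,
$$
|F(y)-F(x)|\leq C\,d(x,y)\qquad(x\in A',\ y\in X).
$$
Let $G$ be a $C$-Lipschitz extension of $F|_{A'}$ to $X$. Then $|F-G|\leq2C\dist(\cdot,A')$, so $\Lip[F-G]=0$ a.e.\ on $A'$ by Lemma \ref{lemma_density}. Since $(Y,\xi)$ is a chart, $G$ has a differential at almost every point of $A'$, and therefore so does $F$.

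\vspace{.05in}
{\em Step 3: Differentiating term by term}. Fix $x\in A'$ at which $F$ has a differential $b$. Since $r_j\to0$, there are $\e_j\to0$ with
$$
\big|F(y)-F(x)-b\cdot(\xi(y)-\xi(x))\big|\leq\e_j\,d(x,y)\quad\text{for all }y\in B(x,r_j).
$$
Compare this with \eqref{eq_taylor}. For $s_j<d(x,y)<r_j$, estimate \eqref{eq_tail} gives
$$
\big|(b-DF_j(x))\cdot(\xi(y)-\xi(x))\big|\leq(\e_j+3\cdot2^{-j})\,d(x,y).
$$
By \eqref{eq_annulus} we get $|b-DF_j(x)|_x\to0$. So the series $\sum_i(-1)^iDf_{k_i}(x)$ converges, and its terms tend to zero. Hence $w(x)=0$, contrary to \eqref{eq_egorov}.
\end{proof}

\begin{proof}[Proof of $(1)\Rightarrow(2)$ for Theorem \ref{thm_main}]
Let $(Y,\xi)=(X_m,\xi^m)$ have dimension $n$. If $n=0$, the empty tuple satisfies \eqref{eq_lipderiv}, so let $n\geq1$. By John's theorem and approximation, for a.e.\ $x\in Y$ there is a matrix $T$ with rational entries, necessarily invertible, such that
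$$
|Ta|\leq|a|_x\leq2\sqrt n\,|Ta|\qquad(a\in\R^n).
$$
Let $T(x)$ be the first such matrix in a fixed enumeration. It is measurable in $x$, and we define
$$
\bd f(x):=T(x)\,Df(x).
$$
By \eqref{eq_normD}, inequality \eqref{eq_lipderiv} holds for all $f\in\Lip(X)$ with $K=2\sqrt n$, and $|\bd f|\leq L(f)$. Linearity and the Leibniz rule follow from the uniqueness of differentials. If $\lambda\cdot\bd=0$, then testing on truncations of the functions $\xi_j$ shows that $\lambda$ is a.e.\ orthogonal to the columns of $\bd\xi=T$. So $\lambda=0$, and $\bd$ is linearly independent.

It remains to prove weak continuity. By linearity, it suffices to treat $f_k\wsto0$ with $L(f_k)\leq1$. We have $|\bd f_k|\leq1$, and bounded functions with bounded support are dense in $L^1(Y)$. So it is enough to show that $\bd f_k\to0$ weakly in $L^2(A;\R^n)$, where $A=Y\cap B$ and $B$ is an open ball.

Since $B$ is totally bounded, $\e_k:=\sup_B|f_k|\to0$. Truncating $f_k$ at $\pm\e_k$ does not change $\bd f_k$ on $A$, so we may assume that $f_k\to0$ uniformly on $X$. Let $v$ be the weak limit in $L^2(A;\R^n)$ of a subsequence of $(\bd f_k)$. By Mazur's lemma and a further passage to a subsequence, there are convex combinations $h_k$ of $f_k,f_{k+1},\dots$ with $\bd h_k\to v$ a.e.\ on $A$. Then $L(h_k)\leq1$, $h_k\to0$ uniformly, and $Dh_k\to T^{-1}v$ a.e.\ on $A$. Lemma \ref{lemma_closable} gives $v=0$. Thus $0$ is the only weak subsequential limit of the bounded sequence $(\bd f_k)$, which completes the proof.
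\end{proof}

\section{The Case of Bounded Differentials}\label{sect_example}

We finish by showing that $(2)\Rightarrow(1)$ would be false if the given sets $X_m$ were themselves required to be bounded charts.

\begin{prop}\label{prop_example}
There is a doubling metric measure space $X$, with a linearly independent pair of derivations on $X$ satisfying \eqref{eq_lipderiv}, such that $(X,\xi)$ is not a bounded chart for any $\xi$.
\end{prop}

\begin{proof}
{\em Step 1: The space}. A {\em square of size $s$} is a copy of $[0,s]^2$ with the $\ell^1$ metric. A {\em chord} is a horizontal or vertical segment joining two opposite sides. To {\em attach a chain of size $s$} along a chord, divide the chord into intervals of length $2s$. For each interval, glue a new square of size $s$ to its endpoints by the corners $(0,0)$ and $(s,s)$. These corners are $2s$ apart, so the old space and the new squares embed isometrically in the resulting path metric. (This is a filled-in variant of the familiar diamond graphs.)

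Let $Z_0$ be a square of size $s_0=1$. Obtain $Z_j$ from $Z_{j-1}$ by attaching a chain of size $s_j$ along a chord $I_j$ that contains no earlier gluing point. Take $10s_j$ smaller than $s_{j-1}$ and than all distances between distinct earlier gluing points. Only finitely many chords are excluded at each stage. So we can arrange that in every square that ever appears, the chords $I_j$ are dense among both its horizontal and its vertical chords. Let $X=\bigcup_jZ_j$, and let $\mu$ be Lebesgue measure on each square. Then $X$ is bounded and has finite measure.

\vspace{.05in}
{\em Step 2: Doubling}. Let $B=B(x,r)$ with $s_{j+1}<r\leq s_j$. If $B$ meets several squares of $Z_{j-1}$, each of them has a gluing point of $Z_{j-1}$ in $B(x,3r)$. There is at most one such point, and it lies in at most three squares. Also, $B$ meets at most four squares of the $j$th chain. For $i>j$, it meets at most $4r/s_i$ squares of the $i$th chain. Therefore
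$$
\mu(B)\leq7\cdot4r^2+\sum_{i>j}4rs_i\leq33r^2.
$$
Every point of $X$ is within $2s_{j+1}$ of $Z_j$. So if $4s_{j+1}<r\leq4s_j$, then $B(x,r)$ contains a ball of radius $r/2$ centred in a square of size at least $r/4$, and $\mu(B(x,r))\geq r^2/64$. Thus $\mu(B(x,r))$ is comparable to $r^2$ for $r\leq1$, and $\mu$ is doubling.

\vspace{.05in}
{\em Step 3: Derivations}. The partial derivatives $\partial_1,\partial_2$, taken in each square, are derivations on $X$; weak continuity follows from integration by parts in each square. They are linearly independent, since the coordinates of a square extend to $X$. By Rademacher's theorem and Lemma \ref{lemma_density}, applied to each square, we have $\Lip[f]=\max_i|\partial_if|$ a.e. This gives \eqref{eq_lipderiv}.

\vspace{.05in}
{\em Step 4: No bounded chart}. Suppose that $(X,\xi)$ is a bounded chart. By Lemma \ref{lemma_norm}, the map $D:\Lip_b(X)\to L^\infty(X;\R^n)$ has closed graph, so $\|Df\|_\infty\leq C\|f\|_{\Lip}$ for some $C>0$. Given a square with coordinates $(u_1,u_2)$, extend $(u_1-u_2)/2$ to a function $f$ with $\|f\|_{\Lip}\leq1$. Almost everywhere on that square,
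$$
1=\partial_1f-\partial_2f=Df\cdot(\partial_1\xi-\partial_2\xi).
$$
So $|\partial_1\xi-\partial_2\xi|\geq1/C$ a.e.\ on $X$. Let $S\leq L(\xi)$ be the essential supremum of $\max_i|\partial_i\xi|$ over $X$. By the parallelogram law,
$$
|\partial_1\xi+\partial_2\xi|\leq2S'\quad\text{a.e.},\qquad\text{where }S':=\sqrt{S^2-(2C)^{-2}}<S.
$$
By Fubini's theorem and continuity, $|\xi(s,s)-\xi(0,0)|\leq2sS'$ in every square of size $s$. Hence $\xi$ is $S'$-Lipschitz on the division points of each $I_j$. These chords are dense and $s_j\to0$, so $\xi$ is $S'$-Lipschitz on every chord. This gives $S\leq S'$, a contradiction.
\end{proof}

\begin{thebibliography}{KRN65}

\bibitem[AM16]{AM}
G. Alberti and A. Marchese, {\em On the differentiability of Lipschitz functions with respect to measures in the Euclidean space}, Geom. Funct. Anal. 26 (2016), 1--66.

\bibitem[Bat15]{Bate}
D. Bate, {\em Structure of measures in Lipschitz differentiability spaces}, J. Amer. Math. Soc. 28 (2015), 421--482.

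\bibitem[Bat26]{Bate_WALA}
D. Bate, {\em Qualitative WALA, Alberti representations and Lipschitz differentiability}, arXiv:2611.29700.

\bibitem[BES24]{BES}
D. Bate, S. Eriksson-Bique and E. Soultanis, {\em Fragment-wise differentiable structures}, arXiv:2402.11284.

\bibitem[BS13]{BS}
D. Bate and G. Speight, {\em Differentiability, porosity and doubling in metric measure spaces}, Proc. Amer. Math. Soc. 141 (2013), 971--985.

\bibitem[Che99]{Cheeger}
J. Cheeger, {\em Differentiability of Lipschitz functions on metric measure spaces}, Geom. Funct. Anal. 9 (1999), 428--517.

\bibitem[Gon11]{Gong}
J. Gong, {\em Measurable differentiable structures on doubling metric spaces}, arXiv:1110.4279, version of 14 August 2012.

\bibitem[Gon12]{Gong_liplip}
J. Gong, {\em The Lip-lip condition on metric measure spaces}, arXiv:1208.2869.

\bibitem[Hei01]{Heinonen}
J. Heinonen, {\em Lectures on Analysis on Metric Spaces}, Springer, New York, 2001.

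\bibitem[Joh48]{John}
F. John, {\em Extremum problems with inequalities as subsidiary conditions}, in Studies and Essays Presented to R. Courant, Interscience, New York, 1948, 187--204.

\bibitem[Kei04]{Keith}
S. Keith, {\em A differentiable structure for metric measure spaces}, Adv. Math. 183 (2004), 271--315.

\bibitem[KRN65]{KRN}
K. Kuratowski and C. Ryll-Nardzewski, {\em A general theorem on selectors}, Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys. 13 (1965), 397--403.

\bibitem[McS34]{McShane}
E. J. McShane, {\em Extension of range of functions}, Bull. Amer. Math. Soc. 40 (1934), 837--842.

\bibitem[Sch14]{Schioppa1}
A. Schioppa, {\em On the relationship between derivations and measurable differentiable structures}, Ann. Acad. Sci. Fenn. Math. 39 (2014), 275--304; see also the preprint version, arXiv:1205.3235.

\bibitem[Sch16]{Schioppa2}
A. Schioppa, {\em Derivations and Alberti representations}, Adv. Math. 293 (2016), 436--528.

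\bibitem[Wea00]{Weaver}
N. Weaver, {\em Lipschitz algebras and derivations II. Exterior differentiation}, J. Funct. Anal. 178 (2000), 64--112.

\end{thebibliography}
\end{document}
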